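\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\sg}{{}^{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

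\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of arithmeticity]{A direct proof of the arithmeticity of critical $L$-values for Hilbert-Siegel modular forms in the left half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Horinaga and Kakuhama on the standard $L$-values of Hilbert-Siegel cusp forms at nonpositive critical points.
We evaluate the doubling integral at the critical point itself.
As a result, the proof needs no intertwining operator, no local $\gamma$-factor, no Siegel-Weil formula and no functional equation for the standard $L$-function.
A short supplement recovers their results in the right half plane and at $s=1$.
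We also correct the power of $\sqrt{-1}$ in the statement when the sum of the weights is odd.
\end{abstract}
\maketitle

\section{Introduction}

The algebraicity of critical standard $L$-values of Siegel cusp forms goes back to Harris \cite{Ha} and Sturm \cite{St}.
With the doubling method \cite{Ga84,GPSR}, it was extended to general levels and characters by B\"ocherer-Schmidt \cite{BS} and Shimura \cite{Sh00}, and to vector valued forms in \cite{HPSS,Liu20,Liu21}, among other works.
Recently, Horinaga and Kakuhama \cite{HK} treated the nonpositive critical points over a totally real field.

Their proof works to the right of the center and then applies the functional equation.
To produce the local $\gamma$-factors, they apply intertwining operators to Shimura's sections.
They control the resulting Eisenstein series by the functional equation of the Siegel series, the structure of the degenerate principal series, and the theory of coherent and incoherent Siegel-Weil sections.
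The archimedean zeta integral is taken from \cite{Liu21}.
We show that all of these can be dispensed with.

We first state the theorem.
Let $F$ be a totally real field of degree $d$ and discriminant $D_F$, with adele ring $\A$.
Let $\Pi$ be a cuspidal automorphic representation of $\Sp_{2n}(\A)$ whose component at each real place $v$ is the holomorphic discrete series of weight $\lambda_v=(\lambda_{v,1},\dots,\lambda_{v,n})$, and put $|\lambda|=\sum_{v,l}\lambda_{v,l}$.
Let $\mu$ be a character of $F^\times F_{\infty,+}^\times\backslash\A^\times$, with Gauss sum $\cG(\mu)$.
Let $S$ be a finite set of places containing the set $S_\infty$ of real places and the places where $\Pi$ or $\mu$ ramifies.
Let $\varphi\in\Pi$ be a nonzero holomorphic cusp form with Fourier coefficients in a CM field, and let $\langle\varphi,\varphi\rangle$ be its Petersson norm for the Tamagawa measure.
For $\sigma\in\Aut(\CC)$, write $\sg\Pi$ for the representation generated by $\sg\varphi$.
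We put $i=\sqrt{-1}$.

\begin{thm}[cf.~{\cite[Theorem 1.1]{HK}}]\label{main}
Let $m\le0$ be a critical point of $L(s,\Pi,\mu)$.
Exclude the case in which $m=0$, $F=\Q$, $S=S_\infty$ and $\mu=\mathbf 1$.
Then $L^S(s,\Pi,\mu)$ is holomorphic at $s=m$, and
\[
\Lambda(\Pi,\mu)=\frac{L^S(m,\Pi,\mu)}{D_F^{n/2}\,\cG(\mu)^n\,(2\pi)^{|\lambda|}(2\pi i)^{dnm}}
\qquad\text{satisfies}\qquad
\sigma\left(\frac{\Lambda(\Pi,\mu)}{\langle\varphi,\varphi\rangle}\right)
=\frac{\Lambda(\sg\Pi,\sg\mu)}{\langle\sg\varphi,\sg\varphi\rangle}
\]
for every $\sigma\in\Aut(\CC)$.
\end{thm}

The statement in \cite{HK} has $(2\pi i)^{|\lambda|}$ in place of $(2\pi)^{|\lambda|}$.
The two are equivalent when $|\lambda|$ is even.
When $|\lambda|$ is odd the change is necessary, as the example in Remark \ref{sign} shows.

Our strategy is to evaluate the normalized Eisenstein series on $\Sp_{4n}$ of weight $n+1-m$ directly at $s=m$.
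Its nondegenerate Fourier coefficients are essentially Hecke $L$-values at $m$, and the indefinite ones vanish.
The excluded case is the one where this vanishing fails, because $\zeta(0)\ne0$.
We never compute a degenerate coefficient.
A pole, a nonholomorphic part or a failure of Galois equivariance would each produce a singular automorphic form, and Cayley's identity shows that this form is zero.
This works at every level, including level one.
Finally, we choose the archimedean section so that the zeta integral is an elementary integral of a positive function.

In \S\ref{twosets} we also prove the version with two sets of places \cite[Theorem 5.12]{HK}, which contains the result at $s=1$ \cite[Theorem 1.2]{HK}.
Its statement involves $\gamma$-factors, and only there do we use them.

Several ingredients have earlier sources.
Eisenstein series to the left of the center, and the role of trivial zeros in their Fourier expansions, are classical \cite{Sh83,Sh00}.
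The closest precedents for our use of them are \cite{BS} and Liu-Rosso \cite{LiuR}, which work over $\Q$ with a level at an auxiliary prime $p$.
The determinant operator on singular forms goes back to Maass and Resnikoff \cite{Ma,Re}, and Kudla-Rallis \cite{KR} use singular forms to study poles of Eisenstein series.
The sections $f[P]$ of \S\ref{arch} appear, for instance, in \cite{Mi}, and the reduction of a zeta integral to the bounded domain follows Garrett \cite{Ga08}.
From \cite{HK} we take three ideas: checking rationality on definite Fourier coefficients only, pairing the restricted Eisenstein series in both variables, and the intertwined sections of \S\ref{twosets}.
No result of \cite{HK} is used.

\section{Preliminaries}

\subsection{Basic notation}

Put $G_N=\Sp_{2N}$, $G=G_n$ and $H=G_{2n}$.
We write
\[
g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad
g^\natural=\begin{pmatrix}A&-B\\-C&D\end{pmatrix},\quad
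\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\mathbf w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Right translation is denoted by $R$.
For an integral ideal $\fN$, let $K(\fN)=\prod_{v<\infty}K_v(\fN)$ and $\Gamma(\fN)$ be the principal congruence subgroups.
By strong approximation, we identify functions on $G_N(F)\backslash G_N(\A)/K(\fN)$ with functions on $\Gamma(\fN)\backslash G_N(F_\infty)$.
We regard real places as embeddings of $F$, so that $\Aut(\CC)$ permutes them.
Put $S_\fin=S\setminus S_\infty$.
For finite $v$, let $q_v$ be the order of the residue field of $\cO_v$.
The group $\Aut(\CC)$ acts on rational functions and Laurent series in $q_v^{-s}$ through their coefficients.

Let $\psi$ be the character of $F\backslash\A$ with $\psi_v(x)=e^{2\pi ix}$ at real places.
Define $\tau_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(\tau_\sigma x)$ for $x\in\A_\fin$.
For a Hecke character $\chi$ of finite order, put $\cG(\chi)=D_F^{-1/2}\prod_{v<\infty}\varepsilon(0,\chi_v,\psi_v)$.
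A nonarchimedean local factor written without an additive character is taken with respect to a fixed one of conductor $\cO_v$.
A change of variables in the Gauss sums gives
\begin{equation}\label{gauss}
\sg\varepsilon(s,\chi_v)=\sg\chi_v(\tau_\sigma)\,\varepsilon(s,\sg\chi_v),\qquad
\sigma(\cG(\chi))=\sg\chi(\tau_\sigma)\,\cG(\sg\chi).
\end{equation}

\begin{thm}[Hecke, Klingen, Siegel; see {\cite[Chapter VII, \S\S8--9]{Ne}}]\label{hecke}
Let $\chi$ have finite order, let $m\le0$ be an integer, and let $S'\supset S_\infty$ be any finite set of places.
Then $L^{S'}(s,\chi)$ is holomorphic at $m$, and $\sigma(L^{S'}(m,\chi))=L^{S'}(m,\sg\chi)$.
If $\chi_v=\sgn^m$ for some real place $v$, then $L^{S'}(m,\chi)=0$, unless $m=0$, $\chi=\mathbf 1$ and $|S'|=1$.
\end{thm}

\subsection{Lie algebras}

We use the following matrix valued functions on $G_N(\R)$:
\[
j=Ci+D,\qquad t=j^{-1},\qquad z=(Ai+B)t,\qquad \xi=t\bar j.
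\]
Then $y=\operatorname{Im}z=t^\T\bar t$, and $\xi=ty^{-1}t^\T$ is symmetric and unitary.
Let $K_\infty\cong\mathrm U(N)$ be the stabilizer of $z=i$, and let $\mathfrak g=\mathfrak k\oplus\fp_+\oplus\fp_-$ be the complexified Lie algebra.
The commutative algebras $\fp_\pm$ consist of the elements
\[
X^+(u)=\mathbf c\begin{pmatrix}0&u\\0&0\end{pmatrix}\mathbf c^{-1},\qquad
X^-(u)=\mathbf c\begin{pmatrix}0&0\\u&0\end{pmatrix}\mathbf c^{-1},\qquad
\mathbf c=\begin{pmatrix}-i&i\\1&1\end{pmatrix},
\]
with $u\in\Sym_N(\CC)$.
Define symmetric matrices $X^\pm$ with entries in $\fp_\pm$ by $X^\pm(u)=\tr(uX^\pm)$.
The block columns of $g\mathbf c$ are $\bar V$ and $V=\binom{Ai+B}{j}$.
Acting by right differentiation, $X^+(u)$ sends $(\bar V,V)$ to $(0,\bar Vu)$, and $X^-(u)$ sends it to $(Vu,0)$.
Hence
\begin{equation}\label{der}
\begin{aligned}
X^+(u)t&=-\xi ut,&\qquad X^+(u)\xi&=-\xi u\xi,&\qquad X^+(u)z&=-2i\,t^\T ut,\\
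X^-(u)t&=0,& X^-(u)\xi&=u,& X^-(u)z&=0.
\end{aligned}
\end{equation}

\subsection{Measures}

At finite places, $G(\cO_v)$ and $\Sym_{2n}(\cO_v)$ have volume one.
On $\Sym_{2n}(\R)$ we use Lebesgue measure in the entries on and above the diagonal.
On $G(\R)$ we use the product of $\det(y)^{-n-1}dx\,dy$ and the probability measure of $K_\infty$.
The Tamagawa measure of $\Sym_{2n}(\A)$ is $D_F^{-n(2n+1)/2}$ times the product measure.
That of $G(\A)$ is $c_F$ times the product measure, where
\begin{equation}\label{tam}
c_F\in D_F^{-n(2n+1)/2}\pi^{dn(n+1)/2}\prod_{l=1}^n\zeta_F(2l)^{-1}\cdot\Q^\times=\pi^{-dn(n+1)/2}\,\Q^\times.
\end{equation}
This is the volume formula of \cite{Kl}, combined with $\zeta_F(2l)\in D_F^{1/2}\pi^{2ld}\Q^\times$.

\section{Siegel modular forms and automorphic forms}

\subsection{Fourier expansions and the Galois action}

For a real place $v$, put $r_v=\xi_v/4\pi$.
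Let $\cF_N$ be the space of formal sums
\[
\Phi=\sum_hp_h(t,r)\,e_h,\qquad e_h=\exp\Big(2\pi i\sum_{v\mid\infty}\tr(h_vz_v)\Big).
\]
Here $h\in\Sym_N(F)$ is totally positive semidefinite, and $p_h$ is a complex polynomial in the entries of the matrices $t_v$ and the symmetric matrices $r_v$.
These entries are algebraically independent functions on $G_N(F_\infty)$, by the second line of \eqref{der} and the Zariski density of $\mathrm U(N)$ in $\GL_N(\CC)$.
So a function has at most one such expansion.

We define $\sg\Phi$ by applying $\sigma$ to the coefficients of each $p_h$ and replacing $t_v,r_v$ by $t_{\sigma v},r_{\sigma v}$.
By \eqref{der}, the derivation $X_v^+(u)/4\pi$ acts by
\[
t_v\mapsto-r_vut_v,\qquad r_v\mapsto-r_vur_v,\qquad e_h\mapsto\tr(h_vt_v^\T ut_v)\,e_h.
\]
Since $\sigma(h_v)=h_{\sigma v}$, every polynomial $Q$ with rational coefficients satisfies
\begin{equation}\label{comm}
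\sg\big(Q(X_v^+/4\pi)\,\Phi\big)=Q(X_{\sigma v}^+/4\pi)\,\sg\Phi.
\end{equation}

Let $\rho_{\lambda_v}$ be the representation of $\GL_N$ of highest weight $\lambda_v$, and put $\rho=\bigotimes_v\rho_{\lambda_v}$.
A \emph{holomorphic form} of weight $\lambda$ is a finite sum of functions $\ell(\rho(t)\mathsf f(z))$, where $\mathsf f$ is a Hilbert-Siegel modular form of weight $\rho$ and $\ell$ is a linear form.
Its Fourier coefficients are the coefficients of the $p_h$, and on such forms our action is the usual one.
Complex conjugation $c$ acts by ${}^c\Phi(g)=\overline{\Phi(g^\natural)}$.

\begin{thm}[{\cite[Theorem 10.4 and Lemma 10.5]{Sh00}}]\label{qexp}
If $\Phi$ is a holomorphic form of weight $\lambda$, then $\sg\Phi$ is a holomorphic form of weight $\sg\lambda$, where $(\sg\lambda)_{\sigma v}=\lambda_v$.
It is cuspidal if $\Phi$ is.
For $g\in G_N(\A_\fin)$ we have $\sg(R(g)\Phi)=R(g_\sigma)\sg\Phi$, where $g_\sigma=\Ad(\diag(\tau_\sigma1_N,1_N))g$.
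\end{thm}

In particular, $\sigma$ preserves levels, and it maps the space $\Pi^\hol$ of holomorphic forms in $\Pi$ onto $(\sg\Pi)^\hol$.

\subsection{Singular forms}

A smooth function on $\Gamma(\fN)\backslash H(F_\infty)$ is called \emph{singular} if its $h$-th Fourier coefficient along $\{\mathbf n(x)\}$ vanishes identically whenever $\det h\ne0$.

\begin{lem}\label{sing}
If $\Psi$ is singular, then $\det(X_v^+)\Psi=\det(X_v^-)\Psi=0$ for every real place $v$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the action of the enveloping algebra at $v$ by left differentiation.
Let $\Delta$ be the determinant, viewed as an element of the enveloping algebra of $\{\mathbf n(x)\}$.
The operator $\mathcal L(\Delta)$ multiplies the $h$-th Fourier coefficient by a constant times $\det h_v$, so it kills $\Psi$.
By left invariance, $\mathcal L(\Ad(\gamma)\Delta)\Psi=0$ for $\gamma\in\Gamma(\fN)$.
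This is a polynomial condition on $\gamma_v$, so by Zariski density it holds for all $\gamma\in\Sp_{4n}(\CC)$.
At a point $g$, the right action of $\Ad(\gamma)\Delta$ agrees with $\mathcal L(\Ad(g_v\gamma)\Delta)$, and hence it also kills $\Psi$.
Each of $\det(X^\pm)$ is a multiple of some $\Ad(\gamma)\Delta$.
\end{proof}

\section{Local sections and zeta integrals}

Fix a critical point $m\le0$ and put $k=n+1-m$.
The condition that $m$ be critical means that
\[
n+1\le k\le\lambda_{v,n}\quad\text{and}\quad\mu_v=\sgn^k\qquad\text{for all }v\mid\infty.
\]
Fix an ideal $\fN$, divisible by the conductor of $\mu$, whose prime divisors are exactly the places in $S_\fin$.

\subsection{Degenerate principal series}

Let $I_v(s,\mu)$ be the space of smooth functions on $H(F_v)$ that depend only on the lower half $(C,D)$ of a matrix and satisfy
\[
f(aC,aD)=\mu_v(\det a)^{-1}|\det a|_v^{-s-n}f(C,D),\qquad a\in\GL_{2n}(F_v).
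\]
This is the normalized induction of $\mu_v|\cdot|_v^{s-1/2}$, so that $s$ is the variable of the $L$-function.
Let $\iota\colon G\times G\to H$ be the embedding for which each of the four blocks is block diagonal.
Choose $\delta\in\Sp_{4n}(\Z)$ with lower half $(C_0,D_0)$, and put $\theta=\diag(\theta_0,\theta_0)$, where
\[
C_0=\begin{pmatrix}1_n&1_n\\0&0\end{pmatrix},\qquad
D_0=\begin{pmatrix}0&0\\1_n&-1_n\end{pmatrix},\qquad
\theta_0=\begin{pmatrix}0&1_n\\1_n&0\end{pmatrix}.
\]
The row space of $(C_0,D_0)$ lies in the open orbit of $G\times G$ on Lagrangian subspaces, and its stabilizer is $\{(g^\natural,g)\}$.
Also $\theta\iota(g,g')\theta=\iota(g',g)$.
The lower half of $\delta\iota(g,1)$ is
\begin{equation}\label{lower}
\left(\begin{array}{cc|cc}A&1_n&B&0\\C&0&D&-1_n\end{array}\right).
\end{equation}
For $\operatorname{Re}s\gg0$ and $h\in\Sym_{2n}(F)$ with $\det h\neq0$, put
\[
Z_v(f)=\int_{G(F_v)}f(\delta\iota(g^\natural,1))\,\Pi_v(g)\,dg,\qquad
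W_{h,v}(g,f)=\int_{\Sym_{2n}(F_v)}f(\mathbf w\mathbf n(x)g)\,\psi_v(-\tr hx)\,dx.
\]
We omit $g$ when $g=1$.
Let $\chi_h$ be the Hecke character attached to $F(\sqrt{(-1)^n\det h})$.

\subsection{Computations at nonarchimedean places}

For $v\notin S$, let $f_v$ be the spherical section with $f_v(1)=1$.
Put $b_v(s)=L(s+n,\mu_v)\prod_{l=1}^nL(2s+2n-2l,\mu_v^2)$ and $b^S=\prod_{v\notin S}b_v$.

\begin{thm}[{\cite{GPSR}, \cite[Theorems 16.2 and 19.8]{Sh00}}]\label{unr}
Let $v\notin S$.
Then $b_v(s)Z_v(f_v)$ acts on spherical vectors by $L(s,\Pi_v,\mu_v)$.
Moreover,
\[
b_v(s)W_{h,v}(f_v)=L(s,\mu_v\chi_{h,v})\,\mathcal P_{h,v}\big(\mu_v(\varpi_v)q_v^{-s-n}\big),
\]
where $\varpi_v$ is a uniformizer, and $\mathcal P_{h,v}\in\Z[X]$ is independent of $\mu$ and equals $1$ for almost all $v$.
\end{thm}

For $v\in S_\fin$ we use a translate of Shimura's section.
Define $f_v=f_v(s,\mu)$ by
\[
f_v(C,D)=\mu_v(\det a)|\det a|_v^{s+n}\qquad\text{if }(aC,aD)\equiv(C_0,D_0)\bmod\fN\cO_v\text{ with }a\in\GL_{2n}(F_v),
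\]
and by $f_v(C,D)=0$ if there is no such $a$.
Two choices of $a$ differ by a matrix congruent to $1$, so $f_v$ is well defined.
Its restriction to $H(\cO_v)$ is independent of $s$.
For any section with this property, $W_{h,v}(f_v)$ is a Laurent polynomial in $q_v^{-s}$, by a theorem of Karel \cite{Ka}.

\begin{lem}\label{ram}
Let $v\in S_\fin$.
\begin{enumerate}
\item The section $f_v$ is right $K_v(\fN)$-invariant, has values in $\CC(q_v^{-s})$, and satisfies $\sg f_v(s,\mu)=f_v(s,\sg\mu)$.
\item We have $f_v(C,\tau^{-1}D)=\mu_v(\tau)^nf_v(C,D)$ for $\tau\in\cO_v^\times$, and $R(\theta)f_v=\mu_v(-1)^nf_v$.
\item We have $\sg W_{h,v}(f_v(s,\mu))=\sg\mu_v(\tau_\sigma)^n\,W_{h,v}(f_v(s,\sg\mu))$.
\item The operator $Z_v(f_v)$ acts on $K_v(\fN)$-fixed vectors by $\vol K_v(\fN)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear.
Part (2) follows from
\[
\diag(1_n,\tau1_n)(C_0,\tau^{-1}D_0)=(C_0,D_0)=\diag(1_n,-1_n)(C_0\theta_0,D_0\theta_0).
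\]
Part (3) uses only (1) and (2).
By the Iwasawa decomposition, each coefficient of $f_v(1,x)$ as a series in $q_v^{-s}$ is a locally constant function of $x$ with compact support.
So we may apply $\sigma$ under the integral sign.
This replaces $\mu$ by $\sg\mu$ and $h$ by $\tau_\sigma h$.
Now substitute $x\mapsto\tau_\sigma^{-1}x$ and use (2).

For (4), suppose that $a$ times \eqref{lower} is congruent to $(C_0,D_0)$.
The second and fourth block columns give $a\equiv1$, and the other two then give $g\equiv1$.
Thus $f_v(\delta\iota(g,1))$ is the characteristic function of $K_v(\fN)$.
\end{proof}

\subsection{Computations at archimedean places}\label{arch}

Fix a real place $v$ and, in this subsection, write $\lambda$ for $\lambda_v$.
For a polynomial $P$ in the entries of $\xi$ and $\eta=\xi^{-1}$, define a section of $I_v(s,\mu)$ by
\[
f[P]=P\cdot\det(j)^{-k}|\det j|^{k-s-n}.
\]
Put $\alpha=(s+n+k)/2$ and $\beta=(s+n-k)/2$.
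At $s=m$ we have $\alpha=n+\frac12$ and $\beta=m-\frac12$.
Put $\Gamma_N(s)=\pi^{N(N-1)/4}\prod_{l=0}^{N-1}\Gamma(s-l/2)$.
The integral $W_{h,v}(g,f[1])$ is Shimura's confluent hypergeometric function with parameters $(\alpha,\beta)$.

\begin{thm}[{\cite[Theorem 4.2, (4.34.K) and (4.35.K)]{Sh82}}]\label{whit}
Suppose that $h_v$ has $\nu$ negative eigenvalues.
Then $\Gamma_{2n-\nu}(\alpha)\Gamma_\nu(\beta)W_{h,v}(g,f[1])$ is entire in $s$.
If $\nu=0$ and $s=m$, then
\[
W_{h,v}(g,f[1])=c_\infty\det(t)^ke^{2\pi i\tr(h_vz)},\qquad
c_\infty=\frac{(-1)^{nk}2^{n(3-2m)}\pi^{n(2n+1)}}{\Gamma_{2n}(n+\frac12)}\in\pi^{n(n+1)}\Q^\times.
\]
\end{thm}

In particular $W_{h,v}(g,f[1])$ is entire.
It vanishes at $s=m$ when $\nu\ge2$, because $\Gamma(\beta-\frac12)$ has a pole there.

\begin{lem}\label{cayley}
\begin{enumerate}
\item There are polynomials $p_0,p_1$ such that $p_0(m)$, $p_0(1-m)$ and $p_1(m)$ are nonzero and
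\begin{align*}
\det(X^-)\det(X^+)\,f[1]&=p_0(s)\,f[1],\\
\det(X^+)\det(X^-)\,X^-(u)f[1]&=p_1(s)\,X^-(u)f[1].
\end{align*}
\item Let $P\in\Q[\xi]$ be homogeneous.
Then $f[P]=Q_s(X^+)f[1]$ for a homogeneous polynomial $Q_s$ of the same degree, whose coefficients lie in $\Q(s)$ and are regular at $s=m$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally, with suitable branches,
$f[1]=\det(\xi)^{-\beta}\det(j)^{-\alpha-\beta}=\det(\eta)^{-\alpha}\det(\bar j)^{-\alpha-\beta}$.
Now $X^-(u)$ kills $j$ and sends $\xi$ to $u$, while $X^+(u)$ kills $\bar j$ and sends $\eta$ to $u$.
So the action on $P$ is
\begin{equation}\label{model}
X^-=\det(\xi)^{\beta}\,\partial_\xi\,\det(\xi)^{-\beta},\qquad
X^+=\det(\eta)^{\alpha}\,\partial_\eta\,\det(\eta)^{-\alpha},
\end{equation}
where $\tr(u\partial_x)$ is the derivative in the direction $u$.

(1) Let $\Delta_l(x)$ be the leading principal minors of $x\in\Sym_{2n}$.
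For $\mathbf a\in\CC^{2n}$, put $x^{\mathbf a}=\prod_l\Delta_l(x)^{a_l-a_{l+1}}$ with $a_{2n+1}=0$.
Cayley's identity, in the form given in \cite[\S VII.1]{FK}, is
\[
\det(\partial_x)\,x^{\mathbf a}=\mathbf b(\mathbf a)\det(x)^{-1}x^{\mathbf a},\qquad
\mathbf b(\mathbf a)=\prod_{l=1}^{2n}\Big(a_l+n-\frac l2\Big).
\]
It extends to the span of the $\GL_{2n}$-translates of $x^{\mathbf a}$.
For $\mathbf a=(e+1,e,\dots,e)$ this span consists of the functions $\det(x)^e\tr(ux)$.
For $\mathbf a=(e,\dots,e,e-1)$ it consists of the functions $\det(x)^e\tr(ux^{-1})$.
Since $X^-(u)f[1]=-\beta f[\tr(u\eta)]$, we obtain the two identities with
\begin{align*}
p_0&=\mathbf b(-\alpha,\dots,-\alpha)\,\mathbf b(1-\beta,\dots,1-\beta),\\
p_1&=\mathbf b(-\beta,\dots,-\beta,-\beta-1)\,\mathbf b(2-\alpha,1-\alpha,\dots,1-\alpha).
\end{align*}
At $s=m$ and $s=1-m$ we have $\alpha>n$ and $\beta\le0$, so $p_0\ne0$.
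At $s=m$, the factors of the first $\mathbf b$ in $p_1$ are positive, except possibly for $-m-\frac12$, which is nonzero.
Those of the second are $1$ and $(1-l)/2$ for $2\le l\le 2n$.

(2) By \eqref{model}, $Q(X^+)f[1]=f[T_sQ]$ with $T_sQ=\det(\eta)^\alpha Q(\partial_\eta)\det(\eta)^{-\alpha}$.
We have $X^+(u)f[1]=-\alpha f[\tr(u\xi)]$ and $X^+(u)\xi=-\xi u\xi$.
Hence $T_s$ is an endomorphism of the space of homogeneous polynomials of a given degree, and its matrix has entries in $\Q[s]$.
At $s=m$, the function $\det(\eta)^{-\alpha}$ is a nonzero multiple of $\int_{x>0}e^{-\tr(x\eta)}dx$.
If $T_mQ=0$, then $Q(-x)$ has zero Laplace transform on the cone $x>0$, and so $Q=0$.
Thus $T_m$ is invertible, and we take $Q_s=T_s^{-1}P$.
\end{proof}

Let $\xi_{12}$ be the upper right $n\times n$ block of $\xi$, and put
\[
P_\lambda=\tr\rho_{\lambda-k}(-\xi_{12}),\qquad\lambda-k=(\lambda_1-k,\dots,\lambda_n-k).
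\]
This is a homogeneous polynomial of degree $\sum_l\lambda_l-nk$ with integer coefficients.
We write $Q_{\lambda,s}$ for the polynomial attached to it by Lemma \ref{cayley}(2).
Right translation by $\theta$ transposes $\xi_{12}$ and multiplies $\det j$ by $(-1)^n$.
Hence $R(\theta)f[P_\lambda]=\mu_v(-1)^nf[P_\lambda]$.

\begin{lem}\label{zeta}
For $\operatorname{Re}s\gg0$, the operator $Z_v(f[P_\lambda])$ acts on $\Pi^\hol$ by a scalar $Z_\lambda(s)$ that depends only on $\lambda$ and $k$.
This scalar extends holomorphically to $\operatorname{Re}s>m-1$, and $Z_\lambda(m)\in i^{nk}\pi^{n(n+1)/2}\Q^\times$.
\end{lem}

\begin{proof}
For $g\in G(\R)$, put
\[
\omega=\tfrac12\big(A+D+i(C-B)\big)=(2i)^{-1}(z+i)j,\qquad w=(z-i)(z+i)^{-1}.
\]
Then $w$ runs over the domain $\mathcal D=\{w\in\Sym_n(\CC):1-\bar ww>0\}$, and $1-\bar ww=(\omega\bar\omega^\T)^{-1}$.
The invariant measure is $2^{n(n+1)}\det(1-\bar ww)^{-n-1}dw$.
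We have $\omega(g^\natural)=\overline{\omega(g)}$, and $\omega(k_1gk_2)=j(k_1)\omega(g)j(k_2)$ for $k_1,k_2\in K_\infty$.

By \eqref{lower}, the automorphy factor of $\delta\iota(g,1)$ is
$J=\left(\begin{smallmatrix}Ai+B&i\\Ci+D&-1\end{smallmatrix}\right)$.
Its determinant is $(-2i)^n\det\omega$, and the upper right block of $J^{-1}\bar J$ is $-\omega^{-1}$.
Therefore
\[
f[P_\lambda](\delta\iota(g^\natural,1))=i^{nk}2^{-n(s+n)}\phi(g),\qquad
\phi(g)=\overline{\tr\rho_\lambda(\omega^{-1})}\,|\det\omega|^{k-s-n}.
\]
The function $\phi$ is invariant under conjugation by $K_\infty$, and it is integrable for $\operatorname{Re}s\gg0$.

Let $\Phi\in\Pi^\hol$ and $g_0\in G(\A)$.
The bounded function $g\mapsto\Phi(g_0g)$ on $G(F_v)$ has the form $\tr(\rho_\lambda(\omega^{-1})Y(w))$, with $Y$ holomorphic on $\mathcal D$.
Conjugation by the center of $K_\infty$ fixes $\omega$ and multiplies $w$ by an arbitrary scalar of modulus one.
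By the mean value property, we may replace $Y(w)$ by $Y(0)$ in $\int\phi(g)\Phi(g_0g)\,dg$.
By Schur's lemma, $\int\phi(g)\rho_\lambda(\omega^{-1})\,dg$ is a scalar, and our integral is this scalar times $\tr Y(0)=\Phi(g_0)$.
Taking the trace and using Schur orthogonality on $K_\infty$, we find that the scalar is
\[
\int_{G(\R)}\frac{|\tr\rho_\lambda(\omega^{-1})|^2}{\dim\rho_\lambda}|\det\omega|^{k-s-n}dg
=\frac{2^{n(n+1)}}{(\dim\rho_\lambda)^2}\int_{\mathcal D}\tr\rho_{\lambda-k}(1-\bar ww)\det(1-\bar ww)^{\frac{s-m-1}2}dw.
\]

In polar coordinates \cite[Chapter III]{Hua}, the image of $dw$ on the ordered eigenvalues of $\bar ww$ is Lebesgue measure times the Vandermonde determinant times a constant $c_n$.
Integrating $e^{-\tr\bar ww}$ over $\Sym_n(\CC)$ shows that $c_n\in\pi^{n(n+1)/2}\Q^\times$.
So the last integral equals
\[
c_n\int_{1>x_1>\dots>x_n>0}\tr\rho_{\lambda-k}(\diag(x))\prod_{l<l'}(x_l-x_{l'})\prod_lx_l^{(s-m-1)/2}\,dx.
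\]
This converges for $\operatorname{Re}s>m-1$.
At $s=m$ the integrand is positive, and it is an integer combination of monomials with rational exponents greater than $-1$.
Its integral over the simplex is therefore a positive rational number.
\end{proof}

\section{Arithmeticity of critical $L$-values}

\subsection{Eisenstein series and Fourier coefficients}

Assume the hypotheses of Theorem \ref{main}.
For a global section $f$, let $E(g,f)=\sum_\gamma f(\gamma g)$ be the Siegel Eisenstein series, where $\gamma$ runs over $H(F)$ modulo the Siegel parabolic subgroup on the left.
It continues meromorphically in $s$ as a family of automorphic forms.
Put
\[
E^*(g,s)=b^S(s)\,E\Big(g,\bigotimes_{v<\infty}f_v\otimes\bigotimes_{v\mid\infty}f[1]\Big).
\]

\begin{prop}\label{eis}
The series $E^*(g,s)$ is holomorphic at $s=m$.
The function
\[
\cE_\mu=\frac{E^*(\,\cdot\,,m)}{D_F^{n/2}\,\pi^{dn(n+1)}\,\cG(\mu)^n}
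\]
is a holomorphic form of parallel scalar weight $k$, and $\sg\cE_\mu=\cE_{\sg\mu}$.
\end{prop}

\begin{proof}
Let $\det h\ne0$ and $g\in H(F_\infty)$.
Only the big cell contributes to the $h$-th Fourier coefficient.
By Theorem \ref{unr}, this coefficient is
\begin{equation}\label{fc}
D_F^{-n(2n+1)/2}\,L^S(s,\mu\chi_h)\,A_h(s,\mu)\prod_{v\mid\infty}W_{h,v}(g_v,f[1]).
\end{equation}
Here $A_h$ is the product of the factors $\mathcal P_{h,v}$ for $v\notin S$ and $W_{h,v}(f_v)$ for $v\in S_\fin$.
It is entire, and Lemma \ref{ram}(3) gives $\sigma(A_h(m,\mu))=\sg\mu(\tau_\sigma)^nA_h(m,\sg\mu)$.

Every factor of \eqref{fc} is holomorphic at $s=m$.
If some $h_v$ has at least two negative eigenvalues, then $W_{h,v}$ vanishes at $m$.
If some $h_v$ has exactly one, then $\mu_v\chi_{h,v}=\sgn^{k+n+1}=\sgn^m$.
In that case $L^S(m,\mu\chi_h)=0$ by Theorem \ref{hecke}.
Indeed, $|S|=1$ forces $F=\Q$ and $\mu=\mathbf 1$, so the exception in that theorem has been excluded.
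If $h$ is totally positive, Theorem \ref{whit} shows that \eqref{fc} at $s=m$, divided by the denominator of $\cE_\mu$, has the form $a_h(\mu)e_h\prod_v\det(t_v)^k$.
By \eqref{gauss} and Theorem \ref{hecke},
\begin{equation}\label{ah}
\sigma(a_h(\mu))=a_h(\sg\mu).
\end{equation}
We now apply Lemmas \ref{sing} and \ref{cayley}(1) three times.

First, suppose that $E^*$ has a pole at $m$.
Its leading Laurent coefficient $\Psi\neq0$ is singular, so $p_0(m)\Psi=\det(X_v^-)\det(X_v^+)\Psi=0$.
This is a contradiction.

Second, put $\Psi=X_v^-(u)\cE_\mu$.
It is singular, because $X_v^-(u)$ kills $t$ and $z$.
Hence $p_1(m)\Psi=\det(X_v^+)\det(X_v^-)\Psi=0$, and $\cE_\mu$ is a holomorphic form.

Third, put $\Psi=\sg\cE_\mu-\cE_{\sg\mu}$.
It is a singular holomorphic form of weight $k$, by Theorem \ref{qexp} and \eqref{ah}.
The element $\det(X^-)\det(X^+)$ commutes with the center of $\mathfrak k$, so it lies in $U(\mathfrak k)+U(\mathfrak g)\fp_-$.
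It therefore acts by the same scalar on all vectors of scalar weight $k$ that are killed by $\fp_-$.
One such vector is $f[1]$ at $s=1-m$, where $\beta=0$.
Hence $p_0(1-m)\Psi=0$, and $\Psi=0$.
\end{proof}

\subsection{Integral representation}

We use the symmetric bilinear pairing
\[
(\Phi_1,\Phi_2)=\int_{G(F)\backslash G(\A)}\Phi_1(g)\Phi_2(g^\natural)\,dg,
\]
taken with the Tamagawa measure.
It satisfies $(\varphi,{}^c\varphi)=\langle\varphi,\varphi\rangle$.
Define
\[
\cK_{\lambda,\mu}(g,g')=\Big(\prod_{v\mid\infty}Q_{\lambda_v,m}(X_v^+/4\pi)\,\cE_\mu\Big)(\iota(g,g')).
\]

\begin{prop}\label{ker}
\begin{enumerate}
\item The functions $\cK_{\lambda,\mu}(\,\cdot\,,g')$ span a finite dimensional space $U_{\lambda,\mu}\subset\cF_n$, and $\cK_{\lambda,\mu}$ is a symmetric element of $U_{\lambda,\mu}\otimes U_{\lambda,\mu}$.
Moreover, $\sg\cK_{\lambda,\mu}=\cK_{\sg\lambda,\sg\mu}$ and $\sg U_{\lambda,\mu}=U_{\sg\lambda,\sg\mu}$.
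\item The function $L^S(s,\Pi,\mu)$ is holomorphic at $m$.
For every $K(\fN)$-fixed $\Phi\in\Pi^\hol$,
\[
\big(\cK_{\lambda,\mu}(\,\cdot\,,g'),\Phi\big)=\kappa\,\Lambda(\Pi,\mu)\,\Phi(g').
\]
Here $\kappa\in\Q^\times$ depends only on $F$, $\fN$, $m$ and the unordered family $(\lambda_v)_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f=\bigotimes_{v<\infty}f_v\otimes\bigotimes_{v\mid\infty}f[P_{\lambda_v}]$.
Then $b^S(s)E(\,\cdot\,,f)=\prod_vQ_{\lambda_v,s}(X_v^+)E^*(\,\cdot\,,s)$ is holomorphic at $m$, and
\begin{equation}\label{KE}
b^S(s)E(\iota(g,g'),f)\big|_{s=m}=(4\pi)^{|\lambda|-dnk}D_F^{n/2}\pi^{dn(n+1)}\cG(\mu)^n\,\cK_{\lambda,\mu}(g,g').
\end{equation}

(1) Since $\prod_v\mu_v(-1)=1$, we have $R(\theta)f=f$.
As $\theta\in H(F)$, it follows that $\cK_{\lambda,\mu}$ is symmetric.
The functions $\cK_{\lambda,\mu}(\,\cdot\,,g')$ are $\Gamma(\fN)$-invariant and of moderate growth, and their expansions have bounded degree in $t$ and $r$.
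By \eqref{der}, the coefficients of their terms of top degree in $r$ are obtained by applying the operators $X_v^-$.
These coefficients are therefore holomorphic forms of level $\fN$ and bounded weight.
Induction on the degree in $r$ shows that $U_{\lambda,\mu}$ is finite dimensional.

Restriction by $\iota$ makes $z,t,r$ block diagonal.
Only finitely many totally semidefinite $h$ in a lattice have given diagonal blocks, so this restriction commutes with $\sigma$.
Hence \eqref{comm} and Proposition \ref{eis} give $\sg\cK_{\lambda,\mu}=\cK_{\sg\lambda,\sg\mu}$.
The last assertion follows, because $U_{\lambda,\mu}$ is the smallest subspace $U\subset\cF_n$ with $\cK_{\lambda,\mu}\in U\otimes\cF_n$.

(2) The basic identity of the doubling method \cite{Ga84,GPSR} states that, for $\operatorname{Re}s\gg0$,
\[
\big(E(\iota(\,\cdot\,,g'),f),\Phi\big)=\int_{G(\A)}f(\delta\iota(g^\natural,1))\,\Phi(g'g)\,dg.
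\]
By Theorem \ref{unr} and Lemmas \ref{ram}(4) and \ref{zeta}, the right side multiplied by $b^S(s)$ is
\[
c_F\vol K(\fN)\prod_{v\mid\infty}Z_{\lambda_v}(s)\cdot L^S(s,\Pi,\mu)\,\Phi(g').
\]
By \eqref{tam} and Lemma \ref{zeta}, the factor in front of $L^S$ is holomorphic at $m$, with value in $i^{dnk}\Q^\times$.
A nonzero $\Phi$ exists once $\fN$ is sufficiently divisible, so $L^S(s,\Pi,\mu)$ is holomorphic at $m$.
The formula now follows from \eqref{KE}, since $n+1-k=m$ and $i^{dnk}=\pm i^{-dnm}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Put $\Lambda=\Lambda(\Pi,\mu)$ and $\Lambda_\sigma=\Lambda(\sg\Pi,\sg\mu)$.
The CM hypothesis gives $\sg({}^c\varphi)={}^c(\sg\varphi)$, and so $\sg({}^c\Pi)={}^c(\sg\Pi)$.
This representation has the same local components as $\sg\Pi$.
At real places this is clear.
At finite places, complex conjugation and $\natural$ each take an irreducible unitary representation to its contragredient \cite[Chapter 4, II.1]{MVW}.
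Hence $\Lambda(\sg({}^c\Pi),\sg\mu)=\Lambda_\sigma$.

We claim that
\begin{equation}\label{claim}
\sigma(\Lambda)\,(\sg\varphi_1,\sg\varphi_2)=\Lambda_\sigma\,\sigma\big((\varphi_1,\varphi_2)\big)
\qquad\text{for }\varphi_1\in\Pi^\hol,\ \varphi_2\in({}^c\Pi)^\hol.
\end{equation}
The theorem is the case $\varphi_1=\varphi$, $\varphi_2={}^c\varphi$.

Suppose first that both forms are fixed by $K^S=\prod_{v\notin S}G(\cO_v)$, and choose $\fN$ so that they are fixed by $K(\fN)$.
Write $\cK_{\lambda,\mu}=\sum_l\Phi_l\otimes\Phi_l'$ with $\Phi_l,\Phi_l'\in U_{\lambda,\mu}$.
Proposition \ref{ker}, applied to $\Pi$ in one variable and to $\sg({}^c\Pi)$ in the other, gives
\[
\sum_l(\Phi_l',\varphi_1)\,\Phi_l=\kappa\Lambda\,\varphi_1,\qquad
\sum_l(\sg\Phi_l,\sg\varphi_2)\,\sg\Phi_l'=\kappa\Lambda_\sigma\,\sg\varphi_2.
\]
Apply $\sigma$ to the first identity and pair with $\sg\varphi_2$.
Apply $\sigma^{-1}$ to the second, pair with $\varphi_1$, and apply $\sigma$.
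Both left sides become $\sum_l\sigma((\Phi_l',\varphi_1))\,(\sg\Phi_l,\sg\varphi_2)$, and the right sides give \eqref{claim}.

In general, both sides of \eqref{claim} are $\sigma$-linear in each variable.
By Theorem \ref{qexp}, they are unchanged when $\varphi_1,\varphi_2$ are replaced by $R(g)\varphi_1,R(g^\natural)\varphi_2$ with $g\in G(\A_\fin)$.
If $\varphi_1$ is fixed by $K^S$, we may therefore average $\varphi_2$ over $K^S$, and \eqref{claim} holds for every $\varphi_2$.
The $G(\A_\fin)$-translates of such $\varphi_1$ span $\Pi^\hol$, so \eqref{claim} always holds.
\qed

\subsection{The right half plane and $s=1$}\label{twosets}

For finite $v$, let $\gamma(s,\Pi_v,\mu_v)$ be the $\gamma$-factor of Lapid-Rallis, and put
\[
\gamma_v^*(s,\Pi,\mu)=\gamma(s,\Pi_v,\mu_v)\,\varepsilon(s,\mu_v)^{-2n-1}.
\]
By \cite[Theorem 4]{LR}, this is independent of the additive character and unchanged when $\Pi_v$ is replaced by its contragredient.
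It satisfies $\gamma_v^*(s,\Pi,\mu)\gamma_v^*(1-s,\Pi,\mu^{-1})=1$.

\begin{thm}[cf.~{\cite[Theorem 5.12]{HK}}]\label{two}
Write $S_\fin=S_1\sqcup S_2$, and let $m'\ge1$ be a critical point.
If $m'=1$, $F=\Q$ and $\mu^2=\mathbf 1$, assume that $S_1\ne\emptyset$.
Then
\[
\frac{\Big[L^S(s,\Pi,\mu)\prod_{v\in S_1}\gamma_v^*(1-s,\Pi,\mu^{-1})\Big]_{s=m'}}
{D_F^{(n+1)/2}\,\cG(\mu)^{n+1}\,(2\pi)^{|\lambda|}(2\pi i)^{d(n+1)m'}\,\langle\varphi,\varphi\rangle}
\]
is finite, and every $\sigma\in\Aut(\CC)$ sends it to the same expression for $(\sg\Pi,\sg\mu,\sg\varphi)$.
\end{thm}

\begin{proof}
Put $m=1-m'$.
We repeat the proof of Theorem \ref{main} with different sections at $v\in S_2$.
Let $M^\dagger\colon I_v(s,\mu)\to I_v(1-s,\mu^{-1})$ be the meromorphic continuation of
\[
M^\dagger f(g)=\gamma(s-n,\mu_v)\prod_{l=1}^n\gamma(2s-2l+1,\mu_v^2)\int_{\Sym_{2n}(F_v)}f(\mathbf w\mathbf n(x)g)\,dx.
\]
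It is rational in $q_v^{-s}$.
The local functional equations of \cite[Theorem 2.1]{Ik} and \cite{LR} are
\[
W_{h,v}(M^\dagger f)=u_h(s)\,\gamma(s,\mu_v\chi_{h,v})\,W_{h,v}(f),\qquad
Z_v(M^\dagger f)=\pm\gamma(s,\Pi_v,\mu_v)\,Z_v(f).
\]
Here $u_h$ is a monomial in $q_v^{\pm s}$.
The sign depends only on $\mu_v(-1)$ and the central character of $\Pi_v$, which are unchanged by $\Aut(\CC)$.
For $v\in S_2$, replace $f_v$ by
\[
f_v'=\varepsilon(1-s,\mu_v^{-1})^{-2n-1}\,M^\dagger f_v(1-s,\mu^{-1})\in I_v(s,\mu).
\]

This section satisfies Lemma \ref{ram}(1).
Indeed, $\sigma$ commutes with the integral as before, and the powers of $\sg\mu_v(\tau_\sigma)$ coming from \eqref{gauss} cancel.
It also satisfies Lemma \ref{ram}(2).
The assertion for $\theta$ is clear.
The lower half of $\mathbf w\mathbf n(x)g$ is $(A+xC,B+xD)$.
Replacing $B,C,x$ by $\tau^{-1}B,\tau C,\tau^{-1}x$ divides its second block by $\tau$.
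Hence $f_v'(\tau C,D)=\mu_v(\tau)^{-n}f_v'(C,D)$, which is equivalent to the required identity.
Lemma \ref{ram}(3) follows for $f_v'$.

By the first functional equation, $W_{h,v}(f_v')$ is $L(s,\mu_v\chi_{h,v})$ times a Laurent polynomial.
So \eqref{fc} holds with $S_\infty\cup S_1$ in place of $S$, and with a new $A_h$ that has the same two properties.
The exception in Theorem \ref{hecke} would require $m=0$, $F=\Q$, $S_1=\emptyset$ and $\mu=\chi_h$, contrary to our assumption.
By the second functional equation, $Z_v(f_v')$ acts on $K_v(\fN)$-fixed vectors by $\pm\gamma_v^*(1-s,\Pi,\mu^{-1})\vol K_v(\fN)$.
Propositions \ref{eis} and \ref{ker} and \S\ref{proof} now prove Theorem \ref{main} with $L^S(s,\Pi,\mu)$ replaced by the left side of
\[
L^S(s,\Pi,\mu)\prod_{v\in S_2}\gamma_v^*(1-s,\Pi,\mu^{-1})
=\gamma_\infty(s)\,\varepsilon_\fin(s)^{2n+1}\,L^S(1-s,\Pi,\mu^{-1})\prod_{v\in S_1}\gamma_v^*(s,\Pi,\mu).
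\]
This identity is the global functional equation \cite[Theorem 4]{LR}.
In it, $\gamma_\infty$ is the product of the archimedean $\gamma$-factors and $\varepsilon_\fin(s)=\prod_{v<\infty}\varepsilon(s,\mu_v,\psi_v)$.

At a real place, the $L$-factor is $\Gamma_\R(s+e)\prod_l\Gamma_\CC(s+\lambda_{v,l}-l)$ and the $\varepsilon$-factor is $\pm i^{n+e}$, where $e\in\{0,1\}$ and $e\equiv m'\bmod2$.
Up to nonzero rational factors that do not change under $(\Pi,\mu)\mapsto(\sg\Pi,\sg\mu)$, we thus have
\[
\gamma_\infty(m)\sim(2\pi i)^{d(n-(2n+1)m')},\qquad
\varepsilon_\fin(m)\sim D_F^{1/2}\cG(\mu),\qquad
\cG(\mu)\cG(\mu^{-1})\sim1.
\]
Dividing by $\gamma_\infty(m)\varepsilon_\fin(m)^{2n+1}$ and replacing $\mu$ by $\mu^{-1}$ gives the theorem.
\end{proof}

\begin{cor}[cf.~{\cite[Theorem 1.2]{HK}}]
Let $m'\ge1$ be a critical point.
If $m'=1$, $F=\Q$ and $\mu^2=\mathbf 1$, assume that there is a finite place $v_0$ where $\Pi$ is unramified and $\mu$ is ramified.
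Then the conclusion of Theorem \ref{two} holds with numerator $L^S(m',\Pi,\mu)$.
\end{cor}

\begin{proof}
Outside the special case, take $S_1=\emptyset$.
In the special case, take $S_1=\{v_0\}$.
By multiplicativity \cite[Theorem 4]{LR}, $\gamma(s,\Pi_{v_0},\mu_{v_0})$ is the product of $\gamma(s,\mu_{v_0})$ and $n$ factors $\gamma(s,\mu_{v_0}\chi)\gamma(s,\mu_{v_0}\chi^{-1})$ with $\chi$ unramified.
Since $\mu_{v_0}$ is ramified, this product is $\varepsilon(s,\mu_{v_0})^{2n+1}$, and so $\gamma_{v_0}^*=1$.
\end{proof}

We end by explaining why the power of $i$ in \cite{HK} has to be changed.

\begin{rem}\label{sign}
Replacing $(2\pi)^{|\lambda|}$ by $(2\pi i)^{|\lambda|}$ alters our identities by the sign $(\sigma(i)/i)^{|\lambda|}$.
The following example, which is independent of our proof, shows that this sign matters.
Take $n=1$, $F=\Q$, $\mu=\mathbf 1$, $S=\{2,\infty\}$ and $m=-2$.
Let $\varphi$ come from the newform of weight $5$ and level $4$, which has rational coefficients and complex multiplication by $\Q(i)$.
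Then $L^S(s,\Pi,\mathbf 1)=L(s,\chi_{-4})L^S(s,\Xi)$, where $\Xi$ is the Hecke character $(a)\mapsto(a/|a|)^8$ of $\Q(i)$.
We have $L(-2,\chi_{-4})=-\frac12$ and $L^S(-2,\Xi)=-3L(-2,\Xi)$.
The value $L(-2,\Xi)$ is real, and it is nonzero by Hecke's functional equation.
Hence $L^S(-2,\Pi,\mathbf 1)/\big((2\pi i)^{5-2}\langle\varphi,\varphi\rangle\big)$ is nonzero and purely imaginary.
It is not fixed by complex conjugation, although ${}^c\varphi=\varphi$.
\end{rem}

\end{document}
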